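\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\med}{\theta_m}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sgn}{\operatorname{sgn}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Voting with Random Proposers:\\ Sharp Guarantees for Every Distribution of Peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Under Voting with Random Proposers (VRP), $T$ randomly drawn agents take turns challenging the standing alternative in a majority vote. Gersbach and Valkanova analyze the procedure for quadratic loss and under restrictions on the skewness of the distribution of peaks. We solve it without these restrictions, for a class of loss functions that contains every power greater than one. The equilibrium distribution of the outcome is unique, and the Condorcet winner is missed with probability at most $2^{-(T-1)}\sum_{j<K}\binom{T-1}{j}$. The index $K$ is at most the number of times the density of peaks crosses its mirror image about the median. The bound is best possible for every $K$ and $T$. Two rounds suffice exactly when $K=0$, while for one distribution with $K=\infty$ the Condorcet winner is missed almost surely at every horizon. The distance to it nevertheless vanishes at a uniform rate: with quadratic loss, the supremum of the mean squared distance over all distributions is exactly $2^{-T}$.
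\end{abstract}

\section{Introduction}

A body that must choose among many alternatives usually compares them two at a time, and whoever selects the comparisons can influence the result. One remedy is to allocate the right to propose by lot. \citet{GV2026}, henceforth GV, formalize this as Voting with Random Proposers (VRP). In each of $T$ rounds a randomly drawn agent puts an alternative to a majority vote against the current status quo, and the last winner is implemented.

GV identify an insurance motive in this procedure. An early proposer who leaves the status quo far from the median peak exposes herself to a successor from the other side, so she may prefer to propose the median, which is the Condorcet winner. For quadratic loss, and under two assumptions on the tails of the distribution of peaks, they obtain the Condorcet winner with probability at least $1-2^{-(T-1)}$. Their assumptions ensure that only one side of society ever wants to take a chance on later proposers. In general both sides may want to, at different distances from the median.

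We determine what VRP achieves for every distribution of peaks and for a class of loss functions that includes $|x-\theta|^\gamma$ for all $\gamma>1$. We first show that an equilibrium exists, that all equilibria induce the same distribution of the outcome, and that sincere voting would produce the same winners (Theorem~\ref{thm:eq}). We then attach to the society an index $K\in\{0,1,\dots,\infty\}$, which counts how often the side that likes to gamble alternates as the status quo moves away from the median $\med$. Our main result (Theorem~\ref{thm:prob}) is that the final winner $w^T$ satisfies
\begin{equation}\label{eq:main}
\Prob(w^T\neq\med)\ \le\ \frac{1}{2^{T-1}}\sum_{j=0}^{K-1}\binom{T-1}{j}.
\end{equation}
The reason is that each change of side between consecutive proposers uses up one alternation. Two rounds suffice if and only if $K=0$. The assumptions of GV imply $K\le1$, and for $K=1$ we give the exact probability. This also corrects their theorems, which overstate the set of status quos from which everybody proposes the median.

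One would like the guarantee $1-2^{-(T-1)}$ to hold with no assumption on the distribution. It does not. Inequality~\eqref{eq:main} is best possible for every $K$ and $T$, and there is a single distribution for which no horizon gives the Condorcet winner positive probability, unless it is the initial status quo (Theorem~\ref{thm:sharp}). What does hold for all distributions is a guarantee on distance. The mean squared distance between $w^T$ and $\med$ is $O(2^{-T})$, even for asymmetric and heterogeneous risk-averse preferences, and with quadratic loss its worst-case value is exactly $2^{-T}$ (Theorem~\ref{thm:dist}).

\section{Relation to Literature}

The closest work is GV. The procedure, the equilibrium concept, the insurance motive, and the description of the last round by a censored distribution of peaks with its first two moments are all theirs. Their last round is a version of the setter model of \citet{RR1978}. \citet{Gersbach2026} implements the Condorcet winner with a different procedure, in which agents choose between proposing and voting. \citet{AE2009} study iterated majority voting as a random process, and \citet{Fain2017} analyze the efficiency of successive bargains between randomly drawn pairs.

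Our analysis also belongs to the literature on legislative bargaining that follows \citet{BF1989}. \citet{BRR2006} show that real-time agenda setting with an evolving default selects an existing Condorcet winner if sufficiently many members of a committee get to propose. Convergence to the median in infinite-horizon models is established by \citet{Baron1996} for an endogenous status quo and by \citet{CD2009} for increasingly patient players. \citet{BB2017} study proposers who hold back in order to shape the options of their successors. We are concerned with exact finite-horizon guarantees in a society whose median agent is almost surely never drawn.

Voters in early rounds compare lotteries, over which majority rule need not be well behaved \citep{Zeckhauser1969}. \citet{BD2006} show that the median voter is decisive over lotteries when utility is quadratic. We go beyond quadratic utility by showing that the lotteries arising in VRP are nested, and that the median is decisive among nested lotteries. The agreement of sincere and sophisticated voting on endogenous agendas goes back to \citet{AS1987}.

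Finally, our proofs use comparisons of risk aversion in the manner of \citet{Pratt1964} and standard single-crossing arguments \citep{MS1994}. Counting sign changes that cannot increase under an iteration is the idea behind variation-diminishing transformations \citep{Karlin1968}. The comparison of a distribution with its mirror image about the median is a classical way to measure skewness \citep{vanZwet1979}.

\section{The Model}

There is a unit mass of agents. Their peaks $\theta\in[0,1]$ follow a commonly known distribution $F$ with density $f$, which we set to zero outside $[0,1]$. As in GV, $F$ is strictly increasing near its median $\med$. The set of alternatives is $[0,1]$, and agents maximize the expectation of the following utility.

\begin{assumption}\label{as:loss}
$u_\theta(x)=-\ell(|x-\theta|)$, where $\ell$ is $C^1$ on $[0,\infty)$ and $C^2$ on $(0,\infty)$, and $\ell(0)=\ell'(0)=0$. On $(0,\infty)$, $\ell''$ is positive and $\ell''/\ell'$ is strictly decreasing.
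\end{assumption}

\noindent
Agents are thus risk averse, and less so when the policy is far from their peak. The assumption holds for $\ell(d)=d^\gamma$ with $\gamma>1$. GV treat $\gamma=2$. The Condorcet winner is $\med$ \citep{Black1948}.

We measure positions from the median. An agent's \emph{type} is $z=\theta-\med$, and $Z$ denotes the type of a random agent. The \emph{radius} of an alternative $x$ is $|x-\med|$, which lies in $[0,R]$ with $R:=\max\{\med,1-\med\}$. A \emph{lottery} is a probability distribution on $[-1,1]$, interpreted as the law of the outcome minus $\med$. Relative to the Condorcet winner, type $z$ gains
\[
G(z,L):=\ell(|z|)-\int\ell(|x-z|)\,dL(x)
\]
from the lottery $L$. Let $L_1(r)$ be the law of the censored type $X_r:=\min\{\max\{Z,-r\},r\}$, and put $g_1(z,r):=G(z,L_1(r))$. With
\[
\tau(r):=\Prob(Z>r)-\Prob(Z<-r),\qquad s(r):=\Prob(|Z|>r),
\]
the first two moments of $X_r$ are
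\[
\mu_1(r)=\int_0^r\tau(x)\,dx,\qquad v_1(r)=2\int_0^r x\,s(x)\,dx .
\]
For quadratic loss, $g_1(z,r)=2z\mu_1(r)-v_1(r)$.

We will see that $L_1(r)$ is the outcome of a last round that starts at radius $r$. Call $r$ \emph{right-favored} if $g_1(z,r)>0$ for some $z>0$ in the support of $Z$, and \emph{left-favored} if this holds for some $z<0$ in the support. The first requires $\mu_1(r)>0$ and the second $\mu_1(r)<0$ (Lemma~\ref{lem:spread} in the Appendix), so no radius is both. A \emph{chain} is an increasing sequence of radii that are favored by the two sides in alternation. The \emph{alternation index} is
\[
K(h):=\sup\{k:\text{there is a chain of $k$ radii in }(0,h]\},
\]
with $K(h)=0$ if no radius in $(0,h]$ is favored. It can be bounded by inspecting the density.

\begin{lemma}\label{lem:index}
Let Assumption~\ref{as:loss} hold.
\begin{enumerate}
\item[(i)] If $(0,R)$ can be divided into $k+1$ intervals on each of which $f(\med+r)-f(\med-r)$ does not change sign, then $K(R)\le k$.
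\item[(ii)] If $F$ has finite left and right derivatives at $\med$, then $K(R)<\infty$.
\item[(iii)] If the loss is quadratic and Assumption~2 of GV holds, then $K(R)\le1$.\footnote{We only need the following part of that assumption. If $\med\ge\frac12$, then $v_1(r)\ge2(1-\med)\mu_1(r)$ for all $r\le1-\med$. If $\med<\frac12$, then $v_1(r)\ge-2\med\mu_1(r)$ for all $r\le\med$.}
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:index}.
\end{proof}

\subsubsection*{Voting with Random Proposers}

A horizon $T\ge2$ and an initial status quo $q^1\in[0,1]$ are given. In round $t$, a proposer with type $Z_t$ is drawn, where $Z_1,\dots,Z_T$ are independent copies of $Z$. She names an alternative $p^t$, and society votes between $p^t$ and $q^t$. The proposal wins if at least half of society supports it. The winner $w^t$ becomes $q^{t+1}$, and only $w^T$ affects payoffs. We write $h_t:=|q^t-\med|$.

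\subsubsection*{Equilibrium concept}

Following GV, an \emph{equilibrium} is a subgame perfect equilibrium with \emph{sophisticated voting}: each agent votes for an alternative whose victory gives her the weakly higher continuation utility. Strategies are measurable and may depend on the history, and proposers may randomize. Play after a vote depends on the ballots only through the winner, so that each alternative on the ballot has a well-defined continuation lottery. Voting is \emph{sincere} if each agent supports the alternative nearer to her peak. Under sincere voting, the alternative with the smaller radius wins, and the proposal wins if the radii are equal.

\section{Equilibrium Proposals and Implementation}

The equilibrium is described by a recursion on the number $n$ of rounds still to be played. Starting from $L_1$, define for $n\ge1$
\begin{equation}\label{eq:rec}
\begin{gathered}
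g_n(z,r):=G(z,L_n(r)),\qquad
\rho_n(z,h):=\min\ \argmax_{0\le r\le h}g_n(z,r),\\
L_{n+1}(h):=\E\big[L_n(\rho_n(Z,h))\big],
\end{gathered}
\end{equation}
where the expectation denotes a mixture of lotteries. Thus a proposer chooses how much room to leave to her successors, and she can never leave more than she inherited.

\begin{theorem}\label{thm:eq}
Let Assumption~\ref{as:loss} hold. The recursion~\eqref{eq:rec} is well defined for every $F$.
\begin{enumerate}
\item[(i)] There is an equilibrium with the proposals
\[
p^t=\med+\sgn(q^t-\med)\,\rho_{T-t}(Z_t,h_t)\quad(t<T),\qquad
p^T=\med+\min\{\max\{Z_T,-h_T\},h_T\},
\]
in which every vote, on or off the equilibrium path, has the same winner as under sincere voting.
\item[(ii)] In every equilibrium, $w^T-\med$ has the law $L_T(h_1)$.
\item[(iii)] If $K(h_1)\le1$, then $\rho_{T-t}$ may be replaced by $\rho_1$ for all types in the support and all radii up to $h_1$. With this rule, $h_T=\min_{t<T}\rho_1(Z_t,h_1)$.
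\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:eq}.
\end{proof}

By part~(ii), the failure probability $\pi_T:=\Prob(w^T\ne\med)$ is the same in all equilibria. To state our bounds, let
\[
\lambda_n^{\pm}:=\Prob\big(\pm Z>0\text{ and }\rho_n(Z,h_1)>0\big),\qquad
\lambda_n:=\max\{\lambda_n^+,\lambda_n^-\}\le\tfrac12 .
\]
These are the shares of agents on each side who, facing the initial status quo with $n$ further rounds to come, strictly prefer some available lottery to the Condorcet winner. For quadratic loss, for example, $\lambda_1^+$ is the mass of types above $\inf\{v_1(r)/(2\mu_1(r)):r\le h_1,\ \mu_1(r)>0\}$.

\begin{theorem}\label{thm:prob}
Let Assumption~\ref{as:loss} hold, and let $K=K(h_1)$. The sequence $\lambda_n$ is nonincreasing, and the following statements hold.
\begin{enumerate}
\item[(i)] For every $T\ge2$,
\[
(\lambda_{T-1})^{T-1}\ \le\ \pi_T\ \le\ \Big(\prod_{n=1}^{T-1}\lambda_n\Big)\sum_{j=0}^{K-1}\binom{T-1}{j}\ \le\ \frac1{2^{T-1}}\sum_{j=0}^{K-1}\binom{T-1}{j}.
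\]
In the equilibrium of Theorem~\ref{thm:eq}(i), $w^T=\med$ almost surely on the event that $Z_1,\dots,Z_{T-1}$ changes sign at least $K$ times.
\item[(ii)] $\pi_2=\lambda_1^++\lambda_1^-$, which is zero if and only if $K=0$. If $K\le1$, then $\pi_T=\lambda_1^{T-1}$ for every $T\ge2$.
\item[(iii)] If $1\le K<\infty$, then $\pi_T>0$ for every $T$, and $\lim_{T}\pi_T^{1/T}=\lim_n\lambda_n>0$.
\item[(iv)] If $|F(x)-\frac12|\le B|x-\med|$ for some $B$ and all $x$, then $\lambda_1<\frac12$. Hence $\pi_T\le(2\lambda_1)^{T-1}\to0$, even if $K=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:prob}.
\end{proof}

To see the idea of part~(i), note that a proposer who does not choose the median always chooses a radius that her own side favors, or a limit of such radii. A successor from the other side must therefore move strictly inward, to a radius that her side favors. After $K$ such moves only the median is left.

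Consider any $F$ with finite one-sided derivatives at the median. By Lemma~\ref{lem:index}(ii) and parts~(ii) and~(iii), either two rounds implement the Condorcet winner with certainty or no number of rounds does. By parts~(i) and~(iv), $\pi_T\le T^{K}\lambda_1^{T-1}$ with $\lambda_1<\frac12$. The guarantee $1-2^{-(T-1)}$ of GV therefore holds for all such distributions once $T$ is large enough, and for every $T$ if the density crosses its mirror image at most once.

Part~(ii) differs from Theorems~1 and~2 of GV in one respect. They state that everybody proposes $\med$ when the status quo lies in a certain interval $[\underline\theta,\bar\theta]$. An extreme proposer can, however, keep such a status quo, and she may strictly prefer to. Take quadratic loss, and spread mass $\frac12$ uniformly over each of $[0,0.9]$ and $[0.9,1]$. For $r\le0.1$,
\[
g_1(z,r)=r^2\Big(-\frac{40}{9}z-1+\frac{100}{27}r\Big).
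\]
Let $q^1=1$, so that $h_1=0.1$. The types that refuse to propose the median are those with $z<-17/120$. Hence $K=1$ and $\pi_T=(91/216)^{T-1}$, whereas GV's Theorem~2 gives zero.\footnote{The example meets their hypotheses. Since $\tau\le0$, their Assumption~1 and the second inequality of their Assumption~2 hold. Here $\bar\theta=1$, and $\underline\theta$ is the supremum of the $\theta\le0.8$ with $g_1(\theta-\med,\med-\theta)>0$. For $z=-17/120$ we have $g_1(z,0.1)=0$, and $g_1(z,\cdot)$ is strictly increasing on $[0.1,|z|]$. Thus $\med-\underline\theta\le17/120$, which gives $g_1(\underline\theta-\med,r)\le0$ for $r\le0.1$. This is the first inequality of their Assumption~2.} Their lower bound $1-2^{-(T-1)}$ remains valid under their assumptions, by Lemma~\ref{lem:index}(iii).

The next theorem shows that the binomial bound cannot be improved.

\begin{theorem}\label{thm:sharp}
Let Assumption~\ref{as:loss} hold.
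\begin{enumerate}
\item[(i)] For all integers $k\ge1$ and $T\ge2$ and every $\varepsilon>0$, there is a smooth, strictly positive density such that, for $q^1=0$, we have $K(h_1)=k$ and
\[
\pi_T\ \ge\ \frac1{2^{T-1}}\sum_{j=0}^{k-1}\binom{T-1}{j}-\varepsilon .
\]
\item[(ii)] There is a density, bounded away from zero and smooth except at its median, such that $\pi_T=1$ for every $T\ge2$ and every $q^1\ne\med$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

The densities in the proof lean slightly to the left and to the right at a sequence of ever smaller scales around the median. The misses they cause are therefore small. Our last result shows that large misses are rare for every distribution. It needs much less than Assumption~\ref{as:loss}, and in particular no symmetry of preferences.

\begin{assumption}\label{as:risk}
The function $u_\theta(x)$ is continuous in $(\theta,x)$. There is an $\alpha>0$ such that, at every $x\ne\theta$, it is $C^2$ in $x$ with $(\theta-x)u_\theta'(x)>0$ and $-u_\theta''(x)\ge\alpha|u_\theta'(x)|$.
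\end{assumption}

\noindent
Assumption~\ref{as:loss} implies Assumption~\ref{as:risk} with $\alpha=\ell''(1)/\ell'(1)$.

\begin{theorem}\label{thm:dist}
Let $T\ge2$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{as:risk}, for every $F$, every $q^1$ and every equilibrium,
\[
|\E w^T-\med|\le2^{-T}\qquad\text{and}\qquad\E(w^T-\med)^2\le\frac{2e^\alpha}{\alpha}\,2^{-T}.
\]
\item[(ii)] For quadratic loss, in addition, $\E u_\theta(w^T)\ge u_\theta(\med)-2^{-T}$ for every $\theta\in[0,1]$, and
\[
\E(w^T-\med)^2\le\big(1-\med(1-\med)\big)\,2^{-T}.
\]
\item[(iii)] For every loss satisfying Assumption~\ref{as:loss}, the suprema of $|\E w^T-\med|$ and of $\E(w^T-\med)^2$ over $F$ and $q^1$ are at least $2^{-T}$. For quadratic loss, both therefore equal $2^{-T}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:dist}.
\end{proof}

A risk-averse proposer gives up the median only for a lottery whose mean lies on her own side. Half of the proposers are on the other side, so the largest attainable bias halves with each round. Since bias is the only compensation for risk, the variance has to fall at the same rate.

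\section{Discussion and Outlook}

VRP reaches the Condorcet winner exactly with a probability governed by the alternation index, and it reaches it approximately at a rate that does not depend on the distribution. Neither guarantee requires the mean to be close to the median.

Some curvature of the loss is indispensable. Suppose that $\ell(d)=d$ and that $F$ is uniform. Let each proposer name the alternative on her side with radius $\min\{h_t,|Z_t|\}$. All continuation lotteries $X$ before the last vote are then symmetric, so type $z$ has expected loss $\E\max\{|z|,|X|\}$. This is nondecreasing in the radius handed on, and constant for radii up to $|z|$. We thus have an equilibrium if, before the last round, everyone votes for the smaller radius. In it, $|w^T-\med|=\min\{h_1,|Z_1|,\dots,|Z_T|\}$. For $q^1\ne\med$ the Condorcet winner is almost surely missed, and the mean squared distance is of order $T^{-2}$.

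Several questions remain open. We prove existence of an equilibrium only under Assumption~\ref{as:loss}, so for other preferences Theorem~\ref{thm:dist}(i) is a statement about whatever equilibria exist. For $K\ge2$, the exponential rate in Theorem~\ref{thm:prob}(iii) is determined by the recursion and we have no closed form for it. Finally, we keep the continuum of agents and the commonly known distribution of GV. With an uncertain median, no proposer can secure the Condorcet winner, and our arguments do not apply.

\begin{thebibliography}{99}

\bibitem[Airiau and Endriss(2009)]{AE2009}
Airiau, S., and Endriss, U. (2009). Iterated majority voting. In \emph{Algorithmic Decision Theory}. Springer.

\bibitem[Austen-Smith(1987)]{AS1987}
Austen-Smith, D. (1987). Sophisticated sincerity: Voting over endogenous agendas. \emph{American Political Science Review}, 81, 1323--1330.

\bibitem[Banks and Duggan(2006)]{BD2006}
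Banks, J. S., and Duggan, J. (2006). A social choice lemma on voting over lotteries with applications to a class of dynamic games. \emph{Social Choice and Welfare}, 26, 285--304.

\bibitem[Baron(1996)]{Baron1996}
Baron, D. P. (1996). A dynamic theory of collective goods programs. \emph{American Political Science Review}, 90, 316--330.

\bibitem[Baron and Ferejohn(1989)]{BF1989}
Baron, D. P., and Ferejohn, J. A. (1989). Bargaining in legislatures. \emph{American Political Science Review}, 83, 1181--1206.

\bibitem[Bernheim et al.(2006)]{BRR2006}
Bernheim, B. D., Rangel, A., and Rayo, L. (2006). The power of the last word in legislative policy making. \emph{Econometrica}, 74, 1161--1190.

\bibitem[Black(1948)]{Black1948}
Black, D. (1948). On the rationale of group decision-making. \emph{Journal of Political Economy}, 56, 23--34.

\bibitem[Buisseret and Bernhardt(2017)]{BB2017}
Buisseret, P., and Bernhardt, D. (2017). Dynamics of policymaking: Stepping back to leap forward, stepping forward to keep back. \emph{American Journal of Political Science}, 61, 820--835.

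\bibitem[Cho and Duggan(2009)]{CD2009}
Cho, S., and Duggan, J. (2009). Bargaining foundations of the median voter theorem. \emph{Journal of Economic Theory}, 144, 851--868.

\bibitem[Fain et al.(2017)]{Fain2017}
Fain, B., Goel, A., Munagala, K., and Sakshuwong, S. (2017). Sequential deliberation for social choice. arXiv:1710.00771.

\bibitem[Gersbach(2026)]{Gersbach2026}
Gersbach, H. (2026). Propose or Vote: A canonical democratic procedure. arXiv:2506.05998, version of January 2026.

\bibitem[Gersbach and Valkanova(2026)]{GV2026}
Gersbach, H., and Valkanova, K. (2026). Voting with random proposers: Two rounds may suffice. arXiv:2410.20476, version of August 2026.

\bibitem[Karlin(1968)]{Karlin1968}
Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.

\bibitem[Milgrom and Shannon(1994)]{MS1994}
Milgrom, P., and Shannon, C. (1994). Monotone comparative statics. \emph{Econometrica}, 62, 157--180.

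\bibitem[Pratt(1964)]{Pratt1964}
Pratt, J. W. (1964). Risk aversion in the small and in the large. \emph{Econometrica}, 32, 122--136.

\bibitem[Romer and Rosenthal(1978)]{RR1978}
Romer, T., and Rosenthal, H. (1978). Political resource allocation, controlled agendas, and the status quo. \emph{Public Choice}, 33, 27--43.

\bibitem[van Zwet(1979)]{vanZwet1979}
van Zwet, W. R. (1979). Mean, median, mode II. \emph{Statistica Neerlandica}, 33, 1--5.

\bibitem[Zeckhauser(1969)]{Zeckhauser1969}
Zeckhauser, R. (1969). Majority rule with lotteries on alternatives. \emph{Quarterly Journal of Economics}, 83, 696--703.

\end{thebibliography}

\section*{Notation}

\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Symbol} & \textbf{Meaning}\\
\midrule
$F,\ f,\ \med$ & Distribution, density and median of the peaks\\
$\ell,\ \phi$ & Loss function, and $\phi(d)=\sgn(d)\,\ell'(|d|)$\\
$z,\ Z_t$ & Peak minus $\med$; the same for the proposer of round $t$\\
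$q^t,\ p^t,\ w^t$ & Status quo, proposal and winner of round $t$\\
$h_t,\ R$ & Radius of $q^t$; largest possible radius\\
$\tau(r),\ s(r)$ & Difference and sum of the tail masses beyond radius $r$\\
$L_n(r)$ & Law of $w^T-\med$ from radius $r$ with $n$ rounds to play\\
$\mu_n(r),\ v_n(r)$ & First and second moments of $L_n(r)$\\
$g_n(z,r)$ & Gain of type $z$ from $L_n(r)$ relative to $\med$\\
$\rho_n(z,h),\ W_n(z,h)$ & Smallest maximizer and maximum of $g_n(z,\cdot)$ on $[0,h]$\\
$K(h)$ & Alternation index\\
$\lambda_n^\pm,\ \lambda_n$ & Shares on each side that refuse the median; their maximum\\
$\pi_T$ & Probability that $w^T\ne\med$\\
\bottomrule
\end{tabular}
\end{center}

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:index}}\label{app:index}

We begin with two facts about lotteries that are used in all the proofs. Put $\phi(d):=\sgn(d)\,\ell'(|d|)$, which is continuous and strictly increasing. For lotteries $L$ and $L'$, write $L\preceq L'$ if, for all $x\in[0,1)$,
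\[
A^+(x):=L'((x,1])-L((x,1])\ge0,\qquad A^-(x):=L'([-1,-x))-L([-1,-x))\ge0 .
\]
Thus $L'$ has more mass in both tails. Write $L\prec L'$ if also $L\ne L'$. In that case $A^++A^-$ is positive on a set of positive length, by right-continuity. The relation $\preceq$ is preserved by mixtures, and the point mass $\delta_0$ satisfies $\delta_0\preceq L$ for every $L$. For a $C^1$ function $\psi$, Fubini's theorem gives
\begin{equation}\label{eq:tails}
\int\psi\,dL'-\int\psi\,dL=\int_0^1\big[\psi'(x)A^+(x)-\psi'(-x)A^-(x)\big]\,dx .
\end{equation}
In particular, the second moment increases strictly along $\prec$.

\begin{lemma}\label{lem:spread}
Let Assumption~\ref{as:loss} hold and let $L\prec L'$. Put $\Delta(z):=G(z,L')-G(z,L)$, and let $M$ be the mean of $L'$ minus the mean of $L$.
\begin{enumerate}
\item[(a)] $\Delta(z)<\phi(z)M$ for every $z$. In particular, $\Delta(z)\ge0$ implies $zM>0$.
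\item[(b)] If $y$ and $z$ have the same sign, $0<|y|<|z|$ and $\Delta(y)\ge0$, then $\Delta(z)>0$.
\item[(c)] More than half of society strictly prefers $L$ to $L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:tails},
\[
\Delta(z)=\int_0^1\big[\phi(z-x)A^+(x)-\phi(z+x)A^-(x)\big]\,dx,\qquad M=\int_0^1\big[A^+(x)-A^-(x)\big]\,dx .
\]
Part~(a) follows from $\phi(z-x)<\phi(z)<\phi(z+x)$ for $x>0$.

For~(b), reflection lets us assume that the types are positive. Fix $x>0$. Since $\log\ell'$ is strictly concave, $\phi(z+x)/\phi(z)$ is strictly decreasing in $z>0$, and $\phi(z-x)/\phi(z)$ is strictly increasing in $z>x$. For $0<z\le x$ the latter ratio equals $-\ell'(x-z)/\ell'(z)$, which is nonpositive and also strictly increasing. Hence $\Delta(z)/\phi(z)$ is strictly increasing in $z>0$.

For~(c), part~(a) gives $\Delta<0$ at $z=0$ and on one whole side of $0$. By continuity, $\Delta<0$ also on a neighborhood of $0$. These types have mass greater than $\frac12$, because $F$ is strictly increasing near $\med$.
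\end{proof}

\begin{lemma}\label{lem:premium}
Let $z\ne0$, and let $I\subseteq[-\delta,\delta]$ be a closed interval containing $0$. Let $U$ be continuous on $I$ and $C^2$ on $I\setminus\{z\}$, where it satisfies $(z-x)U'(x)>0$ and $-U''(x)\ge\alpha|U'(x)|$ for some $\alpha>0$. If $X$ takes values in $I$ and $\E U(X)\ge U(0)$, then
\[
\E X^2\le\frac{2e^{\alpha\delta}}{\alpha}\,\sgn(z)\,\E X .
\]
\end{lemma}
\begin{proof}
By reflection, let $z>0$. The function $e^{\alpha x}U'(x)$ is nonincreasing for $x<z$ and negative for $x>z$. Thus $U'(x)-U'(0)e^{-\alpha x}$ is nonnegative for $x<0$ and nonpositive for $x>0$, $x\neq z$. Integration and Taylor's theorem give, for $x\in I$,
\[
U(x)-U(0)\le U'(0)\,\frac{1-e^{-\alpha x}}{\alpha}\le U'(0)\Big(x-\frac{\alpha}{2}e^{-\alpha\delta}x^2\Big).
\]
Take expectations and divide by $U'(0)>0$.
\end{proof}

We now prove Lemma~\ref{lem:index}.

\medskip\noindent\textbf{Part (i).}
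Let $r_1<\dots<r_N$ be a chain and put $r_0:=0$. By Lemma~\ref{lem:spread}(a) with $L=\delta_0$, the numbers $\mu_1(r_i)$, $i\ge1$, are nonzero and alternate in sign. Since $\mu_1(0)=0$, there are points $x_i\in(r_{i-1},r_i)$ at which $\tau$ has the sign of $\mu_1(r_i)$. Also $\tau(0)=\tau(R)=0$. The increments of $\tau$ over the $N+1$ intervals into which $x_1,\dots,x_N$ divide $[0,R]$ are therefore nonzero and alternate in sign. But $\tau'(r)=f(\med-r)-f(\med+r)$ almost everywhere, so $\tau$ consists of at most $k+1$ monotone pieces. Hence $N\le k$.

\medskip\noindent\textbf{Part (ii).}
As $r\downarrow0$, the ratio $\tau(r)/r$ has a finite limit and $s(r)\to1$. Hence $\mu_1/v_1$ extends to a uniformly continuous function on $[0,R]$. By Lemma~\ref{lem:premium} with $\delta=1$ and $\alpha=\ell''(1)/\ell'(1)$, there is a $c>0$ such that this function is at least $c$ at right-favored radii and at most $-c$ at left-favored ones. The gaps between consecutive members of a chain are thus bounded below by a positive constant.

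\medskip\noindent\textbf{Part (iii).}
Let $\med\ge\frac12$ and $b:=1-\med$. The other case is its mirror image. By assumption, $v_1(r)\ge2b\mu_1(r)$ for $r\le b$. The inequality persists for $r>b$, where $\tau\le0$ and $v_1$ is nondecreasing. It follows that $g_1(z,r)=2z\mu_1(r)-v_1(r)\le0$ for all $z\in[0,b]$. No radius is right-favored, so $K(R)\le1$.\qed

\section{Appendix: Proof of Theorem~\ref{thm:eq}}\label{app:eq}

Let $\mu_n(r)$ and $v_n(r)$ be the first two moments of $L_n(r)$. We first establish the properties of the recursion and then turn to the game.

\begin{lemma}\label{lem:rec}
For every $n\ge1$, the following statements hold.
\begin{enumerate}
\item[(a)] $L_n(r)$ is a mixture of lotteries $L_1(r')$ with $r'\le r$. It is weakly continuous in $r$, and $L_n(r)\preceq L_n(r')$ whenever $r\le r'$.
\item[(b)] $\rho_n$ is well defined and measurable. For each $h$, all but countably many types have a unique best lottery in $\{L_n(r):r\le h\}$.
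\item[(c)] If $h\le h'$, then either $\rho_n(z,h')=\rho_n(z,h)$, or else $\rho_n(z,h')>h$ and $z$ strictly prefers $L_n(\rho_n(z,h'))$ to $L_n(\rho_n(z,h))$.
\item[(d)] If $y$ and $z$ have the same sign and $0<|y|\le|z|$, then
\[
\rho_n(y,\rho_n(z,h))=\rho_n(z,\rho_n(y,h))=\rho_n(y,h).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Statement~(a) is clear for $n=1$. We show that~(a) for $n$ implies (b)--(d) for $n$ and~(a) for $n+1$.

(b) The function $g_n$ is jointly continuous. By the maximum theorem, its set of maximizers on $[0,h]$ is nonempty, compact and upper hemicontinuous in $(z,h)$. Its smallest element $\rho_n$ is thus lower semicontinuous, hence measurable.

Fix $h$ and types $y,z$ of the same sign with $0<|y|<|z|$. Let $L$ be best for $y$ and $L'$ best for $z$. These lotteries are comparable by~(a), and $L'\prec L$ would contradict Lemma~\ref{lem:spread}(b). So $L\preceq L'$. Assign to each type with two distinct best lotteries the nonempty open interval between their second moments. For types on the same side, these intervals are disjoint. Hence there are only countably many such types.

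(c) If $\rho_n(z,h')\le h$, it is also the smallest maximizer on $[0,h]$. Otherwise it exceeds $\rho_n(z,h)$, and a smallest maximizer is strictly better than every smaller radius.

(d) Put $r:=\rho_n(y,h)$. Type $y$ strictly prefers $r$ to every smaller radius, and by Lemma~\ref{lem:spread}(b) so does $z$. Thus $\rho_n(z,r)=r$ and $r\le\rho_n(z,h)\le h$. The last inequalities give $\rho_n(y,\rho_n(z,h))=r$.

(a) for $n+1$. The mixture property is immediate. Monotonicity holds because $\rho_n(z,\cdot)$ is nondecreasing by~(c) and mixtures preserve $\preceq$. Let $h^{(i)}\to h$, and let $z$ have a unique best lottery at $h$. Every limit point of $\rho_n(z,h^{(i)})$ is a maximizer at $h$, so $L_n(\rho_n(z,h^{(i)}))\to L_n(\rho_n(z,h))$ weakly. By~(b) this holds for almost every $z$, and dominated convergence yields $L_{n+1}(h^{(i)})\to L_{n+1}(h)$.
\end{proof}

\noindent\textbf{Parts (i) and (ii).}
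We claim that in any equilibrium, after any history that leaves $n$ rounds to play and a status quo of radius $h$, the continuation lottery is $L_n(h)$.

In the last round, sophisticated voting is sincere. The proposer can thus obtain exactly the alternatives of radius at most $h$. Her unique best one is at $\min\{\max\{z,-h\},h\}$, which lies between the median and her peak and is therefore feasible. This proves the claim for $n=1$.

Assume the claim for $n$, and consider a round followed by $n$ others. A proposal of radius $r$ leads to a vote between $L_n(r)$ and $L_n(h)$. If these lotteries differ, the one with the smaller radius wins, by Lemmas~\ref{lem:rec}(a) and~\ref{lem:spread}(c). If they coincide, the winner does not matter. In both cases the proposal induces $L_n(\min\{r,h\})$. Every radius $r\le h$ is available on the side of the status quo, so the proposer chooses freely from $\{L_n(r):r\le h\}$. By Lemma~\ref{lem:rec}(b), almost every type induces $L_n(\rho_n(z,h))$. The continuation lottery is therefore $L_{n+1}(h)$. This proves the claim and part~(ii).

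Now let proposers act as in part~(i), and let each agent vote sophisticatedly, and sincerely when she is indifferent. The same induction shows that the continuation lotteries are the $L_n$ and that every proposal is optimal, so this is an equilibrium. Consider any vote before the last round. If the two continuation lotteries differ, the smaller radius wins, as it does under sincere voting. If they coincide, everyone is indifferent and votes sincerely. This proves part~(i).

\medskip\noindent\textbf{Part (iii).}
By reflection, assume that no radius up to $h_1$ is left-favored. In what follows, all radii are at most $h_1$ and all types belong to the support of $Z$. Then $\rho_1(z,h)=0$ for $z\le0$. Together with Lemma~\ref{lem:rec}(d), this shows that $\rho_1(z,h)$ is nondecreasing in $z$ and that
\begin{equation}\label{eq:comp}
\rho_1(y,\rho_1(z,h))=\rho_1(\min\{y,z\},h)\qquad\text{for all }y,z .
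\end{equation}
We show by induction on $n$ that $\rho_1(z,h)$ maximizes $g_n(z,\cdot)$ on $[0,h]$. This is true for $n=1$. Suppose that it is true for $1,\dots,n$. By Lemma~\ref{lem:rec}(b), $\rho_1$ may replace $\rho_1,\dots,\rho_n$ in the definition of $L_{n+1}$. By~\eqref{eq:comp}, therefore,
\[
g_{n+1}(z,r)=\E\,g_1(z,\rho_1(Y,r)),
\]
where $Y$ is the minimum of $n$ independent copies of $Z$. Using~\eqref{eq:comp} again, it suffices to prove that
\[
g_1(z,\rho_1(y,r))\le g_1\big(z,\rho_1(\min\{y,z\},h)\big)\qquad\text{for all }y\text{ and all }r\le h .
\]
If $y\ge z$, the right side is the maximum of $g_1(z,\cdot)$ on $[0,h]$. If $y<z$, the two radii are $\rho_1(y,r)$ and $\rho_1(y,h)$. By Lemma~\ref{lem:rec}(c), either they are equal, or the second is larger and $y$ strictly prefers it. In the latter case $y>0$, so $z$ prefers it too, by Lemma~\ref{lem:spread}(b). This completes the induction.

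Replacing $\rho_{T-t}$ by $\rho_1$ thus keeps all proposals optimal and leaves all continuation lotteries unchanged. Finally, \eqref{eq:comp} and monotonicity give $h_T=\rho_1(\min_{t<T}Z_t,h_1)=\min_{t<T}\rho_1(Z_t,h_1)$.\qed

\section{Appendix: Proof of Theorem~\ref{thm:prob}}\label{app:prob}

We work in the equilibrium of Theorem~\ref{thm:eq}(i), where $h_{t+1}=\rho_{T-t}(Z_t,h_t)$ for $t<T$. Almost surely, all $Z_t$ are nonzero and lie in the support, and then $w^T\ne\med$ if and only if $h_T>0$.

Put $W_n(z,h):=\max_{r\le h}g_n(z,r)$. Since $g_n(z,0)=0$, we have $\rho_n(z,h)>0$ if and only if $W_n(z,h)>0$. The function $W_n$ is nondecreasing in $h$. It is nonincreasing in $n$, because $L_{n+1}(r)$ is a mixture of lotteries $L_n(r')$ with $r'\le r$. Hence $\lambda_n^\pm$ and $\lambda_n$ are nondecreasing in $h_1$ and nonincreasing in $n$.

The upper bound rests on the first of the next two lemmas, and the lower bounds on the second.

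\begin{lemma}\label{lem:sides}
Let $z$ be in the support of $Z$, and let $r=\rho_n(z,h)>0$. Then $z\ne0$, and for every $r'\in[0,r)$ the interval $(r',r]$ contains a radius favored by the side of $z$. Moreover, $\mu_1(r)$ has the sign of $z$.
\end{lemma}
\begin{proof}
Type $0$ never gains from a lottery, so $z\ne0$. By reflection, let $z>0$. We use induction on $n$. For $n=1$, the radius $r$ is itself right-favored.

Let $r=\rho_{n+1}(z,h)$ and $r'<r$. Type $z$ strictly prefers $L_{n+1}(r)$ to $L_{n+1}(r')$, so $\mu_{n+1}(r)>\mu_{n+1}(r')$ by Lemma~\ref{lem:spread}(a). By~\eqref{eq:rec}, some type $y$ in the support has
\[
\mu_n(\rho_n(y,r))>\mu_n(\rho_n(y,r')).
\]
By Lemma~\ref{lem:rec}(c), $\rho_n(y,r)$ lies in $(r',r]$ and $y$ strictly prefers it to $\rho_n(y,r')$. Lemma~\ref{lem:spread}(a) then forces $y>0$. By the induction hypothesis, $(r',\rho_n(y,r)]$ contains a right-favored radius.

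It follows that $r$ is a limit of right-favored radii. By compactness and continuity, $g_1(y,r)\ge0$ for some $y\ge0$. As $\delta_0\prec L_1(r)$, Lemma~\ref{lem:spread}(a) gives $\mu_1(r)>0$.
\end{proof}

\begin{lemma}\label{lem:run}
Let $y\ne0$ and $t_0\le t_1<T$. If $Z_t/y\ge1$ for all $t=t_0,\dots,t_1$, then
\[
\ell'(|y|)\,h_{t_1+1}\ \ge\ W_{T-t_0}(y,h_{t_0}).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rec}(d), $W_{T-t}(y,h_{t+1})=W_{T-t}(y,h_t)$ for each such $t$. Since $W_n$ is nonincreasing in $n$, we obtain $W_{T-t_1}(y,h_{t_1+1})\ge W_{T-t_0}(y,h_{t_0})$. Finally, $W_n(y,h)\le\ell'(|y|)h$ by Lemma~\ref{lem:spread}(a), because $L_n(r)$ is supported on $[-r,r]$.
\end{proof}

\noindent\textbf{Part (i).}
Put $\sigma_t:=\sgn Z_t$. Suppose that $h_T>0$ and that $\sigma_1,\dots,\sigma_{T-1}$ consists of $N$ maximal runs of equal signs. Pick one round from each run, $t_1<\dots<t_N$, and put $r_i:=h_{t_i+1}$ and $r_{N+1}:=0$. The radii $r_1,\dots,r_N$ are positive and nonincreasing. By Lemma~\ref{lem:sides}, the signs of $\mu_1(r_i)$ alternate, so the radii strictly decrease. By the same lemma, each interval $(r_{i+1},r_i]$ contains a radius favored by side $\sigma_{t_i}$. These radii form a chain of length $N$ in $(0,h_1]$ whose largest member is favored by side $\sigma_1$. Thus $N\le K$. This proves the statement about sign changes, and also the upper bound when $K=0$.

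Let $1\le K<\infty$. The largest members of all chains of length $K$ in $(0,h_1]$ are favored by the same side, say $\sigma_0$. Otherwise, the larger of two such members could be appended to the other chain. Therefore $h_T>0$ implies that either $N<K$, or $N=K$ and $\sigma_1=\sigma_0$. In both cases the sequence $\sigma_0,\sigma_1,\dots,\sigma_{T-1}$ changes sign at most $K-1$ times. The number of sign patterns $(\sigma_1,\dots,\sigma_{T-1})$ with this property is $\sum_{j<K}\binom{T-1}{j}$. If $K=\infty$, this sum counts all patterns.

For any given pattern, $h_T>0$ requires that each $Z_t$, $t<T$, has the prescribed sign and satisfies $W_{T-t}(Z_t,h_1)>0$. These events are independent and have probabilities at most $\lambda_{T-t}$. Summing over the patterns gives the upper bound.

For the lower bound, consider the types $y$ with $W_{T-1}(y,h_1)>0$ on the side where they have mass $\lambda_{T-1}$. With probability $(\lambda_{T-1})^{T-1}$, the first $T-1$ proposers are all of this kind. Lemma~\ref{lem:run}, with $y$ the one nearest to the median, then gives $h_T>0$.

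\medskip\noindent\textbf{Part (ii).}
The formula for $\pi_2$ follows from $h_2=\rho_1(Z_1,h_1)$. By continuity of $g_1$, we have $\lambda_1^+>0$ if and only if some radius up to $h_1$ is right-favored, and likewise on the left. So $\pi_2=0$ if and only if $K=0$. If $K\le1$, at most one of $\lambda_1^\pm$ is positive, and Theorem~\ref{thm:eq}(iii) gives $\pi_T=\lambda_1^{T-1}$.

\medskip\noindent\textbf{Part (iii).}
Write $\lambda_n(h)$ to show the dependence on the initial radius. Let $r$ be the smallest member of a chain of length $K$ in $(0,h_1]$. No smaller radius is favored by the opposite side, so $K(r)=1$. Parts~(i) and~(ii) at the initial radius $r$ give
\[
0<\lambda_1(r)^{T-1}\le\prod_{n<T}\lambda_n(r)\qquad\text{for all }T .
\]
As $\lambda_n(r)\le\lambda_1(r)$, this forces $\lambda_n(r)=\lambda_1(r)$ for all $n$. Hence $\lambda_\infty:=\lim_n\lambda_n(h_1)\ge\lambda_1(r)>0$. Part~(i) yields $\lambda_\infty^{T-1}\le\pi_T\le T^{K-1}\prod_{n<T}\lambda_n$, and the $T$th roots of both bounds tend to $\lambda_\infty$.

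\medskip\noindent\textbf{Part (iv).}
We have $|\tau(r)|\le Br$ and $s(r)\ge1-2Br$. For $r\le1/(4B)$ it follows that
\[
|\mu_1(r)|\le Br^2/2\le Br^2s(r)\le Bv_1(r).
\]
The function $\ell''/\ell'$ is the decreasing derivative of $\log\ell'$, which tends to $-\infty$ at $0$. So $\ell''/\ell'\to\infty$ at $0$. Put $\alpha:=6B$, and choose $\delta\in(0,1/\alpha]$ with $\ell''\ge\alpha\ell'$ on $(0,2\delta]$. If $g_1(z,r)\ge0$ for some $0<|z|\le\delta$ and $0<r\le\delta$, then Lemma~\ref{lem:premium} gives $v_1(r)\le(2e/\alpha)|\mu_1(r)|<v_1(r)$, which is impossible. For $r\in[\delta,R]$ we have $g_1(0,r)<0$, so by compactness $g_1(z,r)<0$ for all these $r$ and all $z$ near $0$. Thus $W_1(z,R)=0$ on a neighborhood of $0$, which has positive mass on each side. Hence $\lambda_1<\frac12$. The bound on $\pi_T$ follows from part~(i), where the sum is at most $2^{T-1}$.\qed

\section{Appendix: Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

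\noindent\textbf{The densities.}
For $j\ge2$ let $a_j:=2^{-2^j}$ and $e_j:=(-1)^j$, so that $a_{j+1}=a_j^2$ and $a_j\le\frac1{16}$. Fix a smooth function $\chi$ with compact support in $(0,1)$ that increases weakly to $1$, equals $1$ on $[\frac14,\frac34]$, and then decreases weakly. For a nonempty set $J\subseteq\{2,3,\dots\}$, put
\[
\tau_J(r):=\sum_{j\in J}e_j\,2^{-j-2}\,\chi\Big(\frac{r-a_{j+1}}{a_j-a_{j+1}}\Big),\qquad
\beta:=1-2\sum_{j\in J}2^{-j-2}\ \ge\ \tfrac34 .
\]
Define $f(\frac12):=\beta$ and, for $0<r\le\frac12$,
\[
f(\tfrac12-r):=\beta+\max\{\tau_J'(r),0\},\qquad f(\tfrac12+r):=\beta+\max\{-\tau_J'(r),0\}.
\]
Each half of $[0,1]$ has mass $\beta/2+\sum_{j\in J}2^{-j-2}=\frac12$. So $f$ is a density with median $\frac12$, and its tail difference is $\tau=\tau_J$. It is smooth away from $\frac12$, and smooth everywhere if $J$ is finite. Moreover,
\begin{equation}\label{eq:mass}
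\Prob(Z\ge\eta)=\Prob(Z\le-\eta)=\beta(\tfrac12-\eta)\qquad\text{for }a_{\min J}\le\eta\le\tfrac12 .
\end{equation}

\noindent\textbf{Side $e_j$ gains at radius $a_j$.}
For $0<\eta\le\frac14$ put $C_\eta:=\max_{[\eta/2,1]}\ell''/(2\ell'(\eta))$. If $\eta\le|z|\le\frac12$ and $r\le\eta/2$, then Taylor's theorem and the concavity of utility give
\begin{equation}\label{eq:taylor}
\sgn(z)\,\mu_n(r)-C_\eta r^2\ \le\ \frac{g_n(z,r)}{\ell'(|z|)}\ \le\ \sgn(z)\,\mu_n(r).
\end{equation}
Fix $j\in J$, and put $D_n:=1+e_j\mu_n(a_j)/a_j^2$ and $C:=C_{1/4}$. We have $|\mu_1(r)|\le a_j^2$ for $r\le a_{j+1}$, and $e_j\tau\ge0$ on $[a_{j+1},a_j]$. Hence $e_j\mu_1(r)\ge-a_j^2$ for all $r\le a_j$. By Lemma~\ref{lem:rec}(a),
\begin{equation}\label{eq:floor}
e_j\mu_n(r)\ge-a_j^2\qquad\text{for all }r\le a_j\text{ and }n\ge1 .
\end{equation}
In particular $D_n\ge0$. Since $\int\chi\ge\frac12$, we also have
\[
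D_1\ \ge\ \frac{2^{-j-2}(a_j-a_{j+1})}{2a_j^2}\ \ge\ 2^{2^j-j-4}.
\]
A type with $e_jz\ge\frac14$ likes $\rho_n(z,a_j)$ at least as much as $a_j$. By~\eqref{eq:taylor}, her choice satisfies
\[
e_j\mu_n(\rho_n(z,a_j))\ge e_j\mu_n(a_j)-Ca_j^2 .
\]
These types have mass $\beta/4\in[\frac18,\frac14]$. Applying~\eqref{eq:floor} to all other types, we get
\[
D_{n+1}\ge\frac\beta4(D_n-C)\ge\frac{D_n}{8}-\frac C4,
\qquad\text{and by induction}\qquad
D_n\ge8^{1-n}\,2^{2^j-j-4}-C .
\]
For fixed $n$, this bound tends to infinity with $j$, and it does not depend on $J$. Combine it with the left inequality in~\eqref{eq:taylor}. For every $\eta\in(0,\frac14]$ and every $T$, we obtain a $j_0$, independent of $J$, such that $a_{j_0}\le\eta/2$ and
\begin{equation}\label{eq:key}
g_n(e_j\eta,a_j)>\ell'(\eta)\,a_{j+1}\qquad\text{for all }j\in J\text{ with }j\ge j_0\text{ and all }n\le T-1 .
\end{equation}

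\noindent\textbf{Part (i).}
Fix $\eta\in(0,\frac14]$ and $i\ge j_0$, and take $J=\{i,\dots,i+k-1\}$ and $q^1=0$, so that $h_1=\frac12$. By~\eqref{eq:key}, the radii $a_j$, $j\in J$, form a chain. The function $\tau_J$ consists of $k+1$ monotone pieces, so Lemma~\ref{lem:index}(i) gives $K(h_1)=k$.

Suppose that $|Z_t|\ge\eta$ for all $t<T$, and that the sequence $e_i,\sgn Z_1,\dots,\sgn Z_{T-1}$ changes sign at most $k-1$ times. Give round $t$ the level $i+c_t$, where $c_t$ is the number of sign changes up to and including $\sgn Z_t$. Levels lie in $J$, they are constant on each run of equal signs, and they rise by one from each run to the next. A proposer at level $j$ has sign $e_j$.

If a run at level $j$ starts from a radius of at least $a_j$, then Lemma~\ref{lem:run} with $y=e_j\eta$ and~\eqref{eq:key} show that it ends at a radius greater than $a_{j+1}$. The first run starts from $h_1=\frac12$. By induction over the runs, $h_T>0$. Counting the sign patterns and using~\eqref{eq:mass}, we find
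\[
\pi_T\ \ge\ \big(\beta(\tfrac12-\eta)\big)^{T-1}\sum_{j=0}^{k-1}\binom{T-1}{j}.
\]
Since $\beta\ge1-2^{-i}$, it remains to choose $\eta$ small and then $i$ large.

\medskip\noindent\textbf{Part (ii).}
Take $J=\{2,3,\dots\}$. Let $z\ne0$, $h>0$ and $n\ge1$, and put $\eta:=\min\{|z|,\frac14\}$. By~\eqref{eq:key}, there is a $j$ with $e_j=\sgn z$, $a_j\le h$ and $g_n(e_j\eta,a_j)>0$. Lemma~\ref{lem:spread}(b) gives $g_n(z,a_j)>0$, and so $\rho_n(z,h)>0$. Thus $h_1>0$ implies $h_T>0$ almost surely, for every $T$.\qed

\section{Appendix: Proof of Theorem~\ref{thm:dist}}\label{app:dist}

Put $a:=\med$, $b:=1-\med$ and $\kappa:=2e^\alpha/\alpha$. The outcome $X:=w^T-\med$ lies in $[-a,b]$. By Lemma~\ref{lem:premium} with $\delta=1$, if a type $z\ne0$ weakly prefers a lottery $X$ to the median, then
\begin{equation}\label{eq:ir}
\E X^2\le\kappa\,\sgn(z)\,\E X .
\end{equation}

\noindent\textbf{Part (i).}
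We first show that more than half of society strictly prefers the median to any lottery other than $\delta_0$. Suppose, without loss of generality, that the lottery has $\E X\ge0$. By~\eqref{eq:ir}, all types $z<0$ strictly prefer the median. So does type $0$, and by continuity so do all types near $0$.

Backward induction now shows that, in any equilibrium, $\med$ is implemented once it has won a round. Indeed, if this is true for the current round, then a status quo $\med$ in this round defeats every proposal with a different continuation lottery, so it is true for the previous round. By the same argument, proposing $\med$ leads to $\med$ for sure. Every proposer therefore induces a continuation lottery that she weakly prefers to the median.

We claim that, after any history with $n$ rounds left to play,
\[
-2^{-n}a\le\E X\le2^{-n}b .
\]
This is clear for $n=0$. Suppose it holds for $n$, and let $n+1$ rounds be left. By~\eqref{eq:ir} and the induction hypothesis, a proposer with $z>0$ induces a mean in $[0,2^{-n}b]$, and one with $z<0$ induces a mean in $[-2^{-n}a,0]$. Each case has probability $\frac12$, which proves the claim for $n+1$. The case $n=T$ is the first inequality of part~(i). Applying~\eqref{eq:ir} to the lottery induced by the first proposer gives the second:
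\[
\E X^2\le\kappa\Big(\tfrac12\,2^{-(T-1)}b+\tfrac12\,2^{-(T-1)}a\Big)=\kappa\,2^{-T}.
\]

\noindent\textbf{Part (ii).}
Relative to the median, type $z$ loses $\Lambda(z):=\E X^2-2z\,\E X$ from a lottery $X$. With no rounds left, $X$ is a point of $[-a,b]$, so $\Lambda(b)\le a^2+2ab=1-b^2$. A proposer with $z\in(0,b]$ induces a lottery with $\Lambda(z)\le0$. This lottery has $\E X\ge0$, and hence $\Lambda(b)\le\Lambda(z)\le0$. Such a proposer is drawn with probability $\frac12$, so the bound on $\Lambda(b)$ halves with each additional round. The same argument applies to type $-a$. At the start of the game, therefore,
\[
\Lambda(b)\le2^{-T}(1-b^2),\qquad\Lambda(-a)\le2^{-T}(1-a^2).
\]
Since $\Lambda$ is affine in $z$, we get $\Lambda(z)\le2^{-T}$ for all $z\in[-a,b]$. Moreover,
\[
\E X^2=\Lambda(0)=a\Lambda(b)+b\Lambda(-a)\le2^{-T}(1-ab).
\]

\noindent\textbf{Part (iii).}
For small $\varepsilon>0$, spread the masses $\frac12-\varepsilon$, $\varepsilon$ and $\frac12$ uniformly over $[0,\varepsilon]$, $[\varepsilon,1-\varepsilon]$ and $[1-\varepsilon,1]$, respectively, and let $q^1=0$. Then $\med=h_1=1-\varepsilon$. The difference $f(\med+r)-f(\med-r)$ is positive for $r<\varepsilon$ and negative for $\varepsilon<r<R$. By Lemma~\ref{lem:index}(i), $K(h_1)\le1$, so we may use the rule of Theorem~\ref{thm:eq}(iii).

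Consider a proposer whose peak is in $[0,\varepsilon]$, so that $z\le-(1-2\varepsilon)$. For $r\le\varepsilon$ we have $g_1(z,r)\le\ell'(1)\varepsilon$. On $(\varepsilon,1-2\varepsilon)$,
\[
\frac{\partial g_1}{\partial r}(z,r)=\ell'(|z|-r)\Prob(Z<-r)>0 .
\]
As $\varepsilon\to0$, the lottery $L_1(1-2\varepsilon)$ converges to $\frac12\delta_{-1}+\frac12\delta_0$, so $g_1(z,1-2\varepsilon)\to\ell(1)/2>0$, uniformly over these proposers. For small $\varepsilon$, it follows that $\rho_1(z,h_1)\ge1-2\varepsilon$.

If all $T$ proposers have peaks in $[0,\varepsilon]$, then $h_T\ge1-2\varepsilon$ and $X\le-(1-2\varepsilon)$. This event has probability $(\frac12-\varepsilon)^T$, and $X\le\varepsilon$ always holds. Hence
\[
\E X^2\ge(\tfrac12-\varepsilon)^T(1-2\varepsilon)^2,\qquad
-\E X\ge(\tfrac12-\varepsilon)^T(1-2\varepsilon)-\varepsilon .
\]
Both bounds tend to $2^{-T}$ as $\varepsilon\to0$.\qed

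\end{document}
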